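\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}

\title[A short proof of Huang's theorem]{A short proof of Huang's theorem on completely symmetric subspaces of noncommutative $L_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huang recently showed that, for $2<p<\infty$, one of $\ell_p$, $C_p$,
$R_p$ and $C_p\cap R_p$ embeds as a completely complemented subspace in
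each infinite-dimensional closed subspace of a noncommutative
$L_p$-space. We give a short proof. The selection of a subsequence is
reduced to Montel's theorem and the three-lines theorem for scalar
functions, and the projection comes from an elementary case distinction.
\end{abstract}
\maketitle

\section{Introduction}

The model for the results below is a theorem of Kadec and
Pe\l czy\'nski~\cite{KP}: for $2<p<\infty$, a closed subspace of
$L_p(0,1)$ that is not isomorphic to a Hilbert space contains a
complemented copy of $\ell_p$. Sukochev~\cite{Suk},
Randrianantoanina~\cite{Ran}, and Raynaud and Xu~\cite{RX} carried this
over to finite, semifinite and general von Neumann algebras,
respectively. The same two spaces $\ell_p$ and $\ell_2$ govern
Rosenthal's description of the spans of independent random
variables~\cite{Ros}, and the description of symmetric basic sequences in
$L_p(0,1)$ by Johnson, Maurey, Schechtman and Tzafriri~\cite{JMST}.

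With matrix coefficients, $\ell_2$ gives way to three different operator
spaces. For $2\le q<\infty$ and a finite family $d=(d_k)$ in a
noncommutative $L_q$-space, write
\[
 \rho_q^{\col}(d)\coloneqq\Big\|\sum_k d_k^*d_k\Big\|_{q/2}^{1/2},\qquad
 \rho_q^{\row}(d)\coloneqq\Big\|\sum_k d_kd_k^*\Big\|_{q/2}^{1/2},\qquad
 \rho_q\coloneqq\max\{\rho_q^{\col},\rho_q^{\row}\}.
\]
This applies in particular to families $a=(a_k)$ in the matrix algebra
$\mathbb M_m$, with the Schatten norms. Let $C_p$ and $R_p$ be the first
column and the first row of the Schatten class $S_p$, and let
$C_p\cap R_p$ be the diagonal of $C_p\oplus_\infty R_p$. As Banach spaces
all three are $\ell_2$, with unit vectors $e_k$. The norm of
$\sum_k a_k\otimes e_k$ in Pisier's space $S_p^m[E]$ equals
$\rho_p^{\col}(a)$ for $E=C_p$, equals $\rho_p^{\row}(a)$ for $E=R_p$, and
is at least $\rho_p(a)$ for $E=C_p\cap R_p$. A map into $C_p\cap R_p$ is
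completely bounded if and only if it is completely bounded into both
$C_p$ and $R_p$.

A basic sequence is completely symmetric if its permutations and changes
of sign are uniformly completely bounded. For $2<p<\infty$, Junge and
Xu~\cite[Corollary~6.8]{JX} showed that, up to complete isomorphism, such
a sequence in $L_p(\M)$ spans $\ell_p$, $C_p$, $R_p$ or $C_p\cap R_p$. For
hyperfinite $\M$ they found such a sequence in every infinite-dimensional
subspace \cite[Corollary~6.4]{JX}, and they left the general case open.
It was settled by Huang~\cite{Huang}, to whom the next three statements
are due. Our purpose is to give simpler proofs of them.

\begin{theorem}\label{thm:main}
Suppose that $2<p<\infty$, that $\M$ is any von Neumann algebra, and that
$F$ is a closed subspace of $L_p(\M)$ of infinite dimension. Then there is
a completely bounded projection on $F$ whose range is completely
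isomorphic to
\[
 \ell_p,\qquad C_p,\qquad R_p\qquad\text{or}\qquad C_p\cap R_p.
\]
\end{theorem}

\begin{corollary}\label{cor:finite}
If in addition $\M$ is finite, then there is a completely bounded
projection on $L_p(\M)$ whose range lies in $F$ and is completely
isomorphic to $\ell_p$ or $C_p\cap R_p$.
\end{corollary}

The main difficulty is to choose one subsequence that works for
coefficient matrices of all sizes.

\begin{theorem}\label{thm:selection}
Suppose that $2<p<\infty$ and that $\M$ is any von Neumann algebra. Every
weakly null sequence $(x_n)$ in the unit ball of $L_p(\M)$ has a
subsequence $(x_{n_k})$ such that
\[
 \Big\|\sum_{k=1}^N a_k\otimes x_{n_k}\Big\|_p\le c_p\,\rho_p(a)
 \qquad(m,N\in\mathbb N,\ a\in\mathbb M_m^N),
\]
where the constant $c_p$ is determined by $p$.
\end{theorem}

We keep Huang's plan for Theorem~\ref{thm:selection}: take complex powers
of the $x_n$ and of a Rademacher sum of the coefficients, make the mixed
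moments at two even exponents summable, and interpolate. As
in~\cite{Huang}, Theorem~\ref{thm:main} is then reached through the
dichotomy of Raynaud and Xu and a pair of maps with $\Phi T=\mathrm{id}$.
The simplification comes from three changes.

First, in~\cite{Huang} the complex powers are centred at their weak limit.
That limit has to be constructed as a vector-valued analytic function with
measurable boundary values, and the estimate passes through Kosaki's
interpolation theorem and harmonic measure. We subtract a finite convex
combination of the powers instead. No limit function is needed, and the
selection and the interpolation involve only scalar holomorphic functions.

Second, the estimate at even exponents is derived in~\cite{Huang} from a
tensor inequality of Pisier~\cite{PisierOrth}, which rests on M\"obius
inversion. We prove it directly, by averaging over random multipliers with
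mean one and vanishing higher moments. Multipliers of this kind were used
by Ortega-Cerd\`a, Ouna\"ies and Seip~\cite[Section~3]{OOS} to extract the
tetrahedral part of a polynomial.

Third, to find the projection, \cite{Huang} builds a reducing subspace for
an auxiliary operator, picks a point of its essential spectrum, and treats
the endpoints of the spectrum in an ultrapower. We only ask whether a
one-sided weight controls the norm of $F$, and both answers lead quickly
to a projection.

Lemmas~\ref{lem:tensor} and~\ref{lem:weight} are known; their short proofs
are included. No result of~\cite{Huang} is assumed.

\section{Preliminaries}

Our references for Haagerup's spaces are \cite{Terp},
\cite[Section~1.2]{HJX} and \cite[Section~1]{RX}. Let $\mathcal R$ be the
crossed product of $\M$ by a modular group, with its canonical trace, its
unitaries $(\lambda_t)_{t\in\mathbb R}$ and its dual action
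$(\theta_\nu)_{\nu\in\mathbb R}$, so that
$\theta_\nu(\lambda_t)=e^{-i\nu t}\lambda_t$. The measurable operators
affiliated with $\mathcal R$ form a topological $*$-algebra $L_0$ under
convergence in measure, and
\[
 L_q(\M)=\{x\in L_0:\theta_\nu(x)=e^{-\nu/q}x\text{ for all }\nu\},
 \qquad L_\infty(\M)=\M.
\]
For $q<\infty$ the norm is $\|x\|_q=(\Tr|x|^q)^{1/q}$, the space $L_q(\M)$
is closed in $L_0$, and its norm topology is that of convergence in
measure. We freely use polar decomposition, H\"older's inequality and
trace duality. For $\mathbb M_m\otimes\M$ we take the crossed product
$\mathbb M_m\otimes\mathcal R$, with unitaries $1\otimes\lambda_t$. Its
trace functional is $\tr\otimes\Tr$, and
$\|a\otimes x\|_q=\|a\|_q\|x\|_q$.

The operator space structure of $L_q(\M)$ satisfies
$S_q^m[L_q(\M)]=L_q(\mathbb M_m\otimes\M)$; see \cite[Section~6]{RX}. We
need two basic properties of the spaces $S_q^m[E]$, for $1\le q<\infty$
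\cite[Lemma~1.7 and Theorem~1.5]{PisierVector}. The completely bounded
norm of $T:E\to F$ is the supremum over $m$ of the norms of
$\mathrm{id}\otimes T:S_q^m[E]\to S_q^m[F]$. Also,
\begin{equation}\label{eq:pisier}
 \|G^*DG\|_{S_q^m[E]}\le\|G\|_{2q}^2\,\|D\|_{\mathbb M_n(E)}
 \qquad(G\in\mathbb M_{n,m},\ D\in\mathbb M_n(E)).
\end{equation}

Throughout, $(\varepsilon_k)$ are independent random signs. The
noncommutative Khintchine inequality (\cite{LP}; for general algebras
\cite[Theorem~6.2 and Remark~3.2]{HJX}) provides, for $2\le q<\infty$, a
constant $\kappa_q$ such that every finite family $d$ in any
noncommutative $L_q$-space satisfies
\begin{equation}\label{eq:khintchine}
 \Big(\E\Big\|\sum_k\varepsilon_kd_k\Big\|_q^q\Big)^{1/q}
 \le\kappa_q\,\rho_q(d).
\end{equation}

From now on $2<p<\infty$, and $r$ is defined by $1/p+1/r=1/2$. The
dichotomy of Raynaud and Xu \cite[Theorem~5.1 and Corollary~6.3]{RX} says
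that a closed subspace $F\subset L_p(\M)$ either contains a subspace that
is completely isomorphic to $\ell_p$ and completely complemented in
$L_p(\M)$, or satisfies
\begin{equation}\label{eq:RX}
 \|x\|_p\le\|xh\|_2+\|hx\|_2\qquad(x\in F)
\end{equation}
for some $h\in L_r(\M)$.

\section{Proofs of the main results}

\subsection{Square functions and almost orthogonal sums}

The first lemma is a form of \cite[Lemma~3.1]{Huang}, and it is obtained
from \eqref{eq:pisier} in the same way.

\begin{lemma}\label{lem:tensor}
For $2\le q<\infty$, $a\in\mathbb M_m^N$ and $x_1,\dots,x_N\in L_q(\M)$,
\[
 \rho_q^{\col}\big((a_k\otimes x_k)_k\big)
 \le\rho_q^{\col}(a)\max_k\|x_k\|_q,
\]
and the same holds for $\rho_q^{\row}$.
\end{lemma}

\begin{proof}
We have $\sum_k a_k^*a_k\otimes x_k^*x_k=G^*DG$, where $G$ is the block
column with entries $a_k$ and $D$ is block diagonal with entries
$1\otimes x_k^*x_k$. Here $\|G\|_q=\rho_q^{\col}(a)$, and $D$ has norm
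$\max_k\|x_k\|_q^2$ in $\mathbb M_{Nm}(L_{q/2}(\M))$. Apply
\eqref{eq:pisier} with exponent $q/2$. For rows, take adjoints.
\end{proof}

The second lemma is Pisier's inequality for $q$-orthogonal
sums~\cite{PisierOrth} with an error term, as in
\cite[Lemma~3.2]{Huang}. Let $I_q$ denote the set of $q$-tuples of
pairwise distinct positive integers.

\begin{lemma}\label{lem:even}
Let $q\ge2$ be an even integer, $\N$ a von Neumann algebra, and
$d_1,\dots,d_N\in L_q(\N)$. Then
\[
 \Big\|\sum_k d_k\Big\|_q\le8q\kappa_q\,\rho_q(d)+2\Delta^{1/q},
 \qquad
 \Delta\coloneqq\sum_{\mathbf i\in I_q,\ \max\mathbf i\le N}
 \big|\Tr(d_{i_1}d_{i_2}^*\cdots d_{i_{q-1}}d_{i_q}^*)\big|.
\]
\end{lemma}

\begin{proof}
Let $\zeta_1,\dots,\zeta_N$ be independent copies of
$\zeta=2e^{i\vartheta}$, where $\vartheta$ has density
$(1+\cos\vartheta)/2\pi$ on $[0,2\pi]$. Then $\E\zeta=1$ and $\E\zeta^j=0$
for $j\ge2$. Hence $\E(\zeta_{i_1}\cdots\zeta_{i_q})$ is $1$ if
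$\mathbf i\in I_q$ and $0$ otherwise. Put
\[
 X\coloneqq\sum_k d_k,\qquad U\coloneqq\sum_k(\zeta_k-1)d_k,\qquad
 V\coloneqq\sum_k(\zeta_k-1)d_k^*.
\]
Since $X+U=\sum_k\zeta_kd_k$ and $X^*+V=\sum_k\zeta_kd_k^*$, we get
\begin{equation}\label{eq:distinct}
 \big|\E\Tr\big[\big((X+U)(X^*+V)\big)^{q/2}\big]\big|\le\Delta.
\end{equation}
If $(\zeta_k')$ is an independent copy of $(\zeta_k)$, the variables
$\zeta_k-\zeta_k'$ are independent, symmetric and bounded by $4$. So
Jensen's inequality and \eqref{eq:khintchine} give
\[
 (\E\|U\|_q^q)^{1/q}
 \le\Big(\E\Big\|\sum_k\varepsilon_k(\zeta_k-\zeta_k')d_k\Big\|_q^q\Big)^{1/q}
 \le R\coloneqq4\kappa_q\rho_q(d),
\]
and likewise for $V$. Expand the product in \eqref{eq:distinct}. The term
free of $U$ and $V$ is $\|X\|_q^q$. By H\"older's inequality, the other
terms contribute at most $(\|X\|_q+R)^q-\|X\|_q^q$ in modulus. Thus
\[
 2\|X\|_q^q\le\Delta+(\|X\|_q+R)^q.
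\]
If $\|X\|_q>2qR$, the last term is at most
$e^{1/2}\|X\|_q^q\le\frac53\|X\|_q^q$, and so $\|X\|_q^q\le3\Delta$.
Therefore $\|X\|_q\le\max\{2qR,2\Delta^{1/q}\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:selection}}

Let $\N$ be a von Neumann algebra and $1<s<\infty$. For $x$ in the unit
ball of $L_s(\N)$, with polar decomposition $x=u|x|$, set
\[
 x[z]\coloneqq u|x|^{sz}\lambda_t^*
 \qquad(z=\alpha+it,\ 0<\alpha<1).
\]
Complex powers are taken to be zero on the kernel. Note that $x[1/s]=x$.
For an even integer $q\ge2$, let $\Sigma_q$ be the strip $0<\re z<2/q$,
and let $z'\coloneqq2/q-\bar z$ be the reflection of $z$ in its middle
line $\re z=1/q$. If each of $f_1,\dots,f_q$ is a real linear combination
of functions $x[\,\cdot\,]$, put
\[
 \langle f_1,\dots,f_q\rangle(z)\coloneqq
 \Tr\big(f_1(z)f_2(z')^*\cdots f_{q-1}(z)f_q(z')^*\big)
 \qquad(z\in\Sigma_q).
\]
This is meaningful by the next lemma, a version of the standard
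analyticity of complex powers \cite[Chapter~II, Lemmas~18 and~19]{Terp}.

\begin{lemma}\label{lem:powers}
The operator $x[z]$ belongs to the unit ball of $L_{1/\re z}(\N)$. If each
$x_j$ is in the unit ball of some $L_{s_j}(\N)$, $1<s_j<\infty$, then
$\langle x_1[\,\cdot\,],\dots,x_q[\,\cdot\,]\rangle$ is holomorphic and
bounded by $1$ on $\Sigma_q$.
\end{lemma}

\begin{proof}
Write $x[z]=u|x|^{s\alpha}\cdot|x|^{ist}\lambda_t^*$. The contraction
$|x|^{ist}\lambda_t^*$ is fixed by the dual action, so it lies in $\N$.
This proves the first claim. By H\"older's inequality, the product
$x_1[z]x_2[z']^*\cdots x_q[z']^*$ is then in the unit ball of $L_1(\N)$.

Since $z$ and $z'$ have the same imaginary part, the unitaries cancel:
\[
 x_j[z]\,x_{j+1}[z']^*=u_j|x_j|^{s_jz}|x_{j+1}|^{s_{j+1}(2/q-z)}u_{j+1}^*.
\]
For positive $w\in L_0$, the map $z\mapsto w^z$ is complex differentiable
in measure on $\re z>0$. Indeed, it is differentiable in operator norm on
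the spectral projection $\mathbf1_{[0,b]}(w)$, whose complement has trace
tending to $0$ as $b\to\infty$. So the whole product is complex
differentiable in measure. Its difference quotients lie in $L_1(\N)$, and
hence converge in the norm of $L_1(\N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
Let $\ell$ be the least even integer greater than $p$. Below, $q$ ranges
over $\{2,\ell\}$.

\medskip
\noindent\textbf{Step 1.} We choose $n_1<n_2<\cdots$ and finitely
supported probability vectors $(\mu_{k,n})_n$ so that the functions
\[
 v_k(z)\coloneqq x_{n_k}[z]-\sum_n\mu_{k,n}\,x_n[z]
\]
satisfy
\begin{gather}
 \|v_k(1/p)-x_{n_k}\|_p\le2^{-k}\qquad(k\in\mathbb N),\label{eq:close}\\
 \sum_{\mathbf i\in I_q}
 \big|\langle v_{i_1},\dots,v_{i_q}\rangle(1/q+it)\big|\le e^{t^2}
 \qquad(t\in\mathbb R,\ q\in\{2,\ell\}).\label{eq:moments}
\end{gather}

Put $n_0\coloneqq0$, and suppose that $v_1,\dots,v_{k-1}$ have been chosen.
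For each $q$ there are at most $k^\ell$ tuples $\mathbf i\in I_q$ with
$\max\mathbf i=k$. For such a tuple and $n\in\mathbb N$, let
$f_{\mathbf i,n}$ be the function $\langle v_{i_1},\dots,v_{i_q}\rangle$
with $x_n[\,\cdot\,]$ in the single position reserved for $v_k$. By
Lemma~\ref{lem:powers}, it is holomorphic and bounded by $2^q$ on
$\Sigma_q$.

Montel's theorem gives an infinite set $J\subset\{n:n>n_{k-1}\}$ along
which these finitely many sequences $(f_{\mathbf i,n})_n$ all converge
locally uniformly. As they are uniformly bounded, the functions
$e^{-t^2}f_{\mathbf i,n}(1/q+it)$ converge along $J$ uniformly in
$t\in\mathbb R$. After removing finitely many elements of $J$, we have for
all these tuples
\[
 \big|(f_{\mathbf i,n}-f_{\mathbf i,n'})(1/q+it)\big|
 \le2^{-k}k^{-\ell}e^{t^2}\qquad(n,n'\in J,\ t\in\mathbb R).
\]
Take any $n_k\in J$. Since $(x_n)_{n\in J}$ is weakly null, Mazur's lemma
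gives a convex combination $\sum_{n\in J}\mu_{k,n}x_n$ of norm at most
$2^{-k}$. This defines $v_k$ and gives \eqref{eq:close}. Moreover,
\[
 \langle v_{i_1},\dots,v_{i_q}\rangle
 =\sum_{n\in J}\mu_{k,n}(f_{\mathbf i,n_k}-f_{\mathbf i,n})
 \qquad(\max\mathbf i=k).
\]
So the tuples with maximum $k$ contribute at most $2^{-k}e^{t^2}$ to
\eqref{eq:moments}. Summing over $k$ proves that estimate.

\medskip
\noindent\textbf{Step 2.} We extend the coefficients analytically, as
in~\cite{Huang}. Fix a nonzero $a\in\mathbb M_m^N$ and put
$A\coloneqq\sum_k\varepsilon_ka_k$. By homogeneity we may assume that
$\E\|A\|_p^p=1$. Then $\|a_k\|_p=\|\E(\varepsilon_kA)\|_p\le1$, and
$1\le\kappa_p\rho_p(a)$ by \eqref{eq:khintchine}. With the pointwise polar
decomposition $A=w|A|$, define
\[
 A(z)\coloneqq w|A|^{pz},\qquad b_k(z)\coloneqq\E\big(\varepsilon_kA(z)\big).
\]
The matrix functions $b_k$ are entire and bounded on $0\le\re z\le1$, and
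$b_k(1/p)=a_k$. Expanding $\E|A(z)-\sum_k\varepsilon_kb_k(z)|^2\ge0$ gives
$\sum_kb_k(z)^*b_k(z)\le\E\big(A(z)^*A(z)\big)$, and the same holds for the
adjoints. If $\re z=1/q$, then $\|A(z)\|_q^q=\|A\|_p^p$, and therefore
\begin{equation}\label{eq:coefficients}
 \rho_q(b(z))^2\le\E\|A(z)\|_q^2\le1\qquad(\re z=1/q).
\end{equation}

\medskip
\noindent\textbf{Step 3.} We estimate
\[
 H(z)\coloneqq\sum_{k=1}^N b_k(z)\otimes v_k(z)
\]
first on the lines $\re z=1/q$ and then at $z=1/p$.

Let $z=1/q+it$ and $d_k\coloneqq b_k(z)\otimes v_k(z)$. Since
$\|v_k(z)\|_q\le2$, Lemma~\ref{lem:tensor} and \eqref{eq:coefficients} give
$\rho_q(d)\le2$. Since $z'=z$,
\[
 \Tr(d_{i_1}d_{i_2}^*\cdots d_{i_q}^*)
 =\tr\big(b_{i_1}(z)b_{i_2}(z)^*\cdots b_{i_q}(z)^*\big)\,
 \langle v_{i_1},\dots,v_{i_q}\rangle(z).
\]
The first factor has modulus at most $1$, by \eqref{eq:coefficients} and
H\"older's inequality. So $\Delta\le e^{t^2}$ by \eqref{eq:moments}, and
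Lemma~\ref{lem:even} yields
\begin{equation}\label{eq:lines}
 \|H(1/q+it)\|_q\le Ke^{t^2},\qquad
 K\coloneqq2+16\max\{2\kappa_2,\ell\kappa_\ell\}.
\end{equation}

Let $Y$ be in the unit ball of $L_{p/(p-1)}(\mathbb M_m\otimes\M)$, and put
\[
 f(z)\coloneqq e^{(z-1/p)^2}\Tr\big(H(z)\,Y[1-\bar z]^*\big)
 \qquad(0<\re z<1).
\]
If $e_{ij}$ are the matrix units of $\mathbb M_m$, then $H(z)$ is a finite
linear combination of the operators
$e_{ij}\otimes x_n[z]=(e_{ij}\otimes x_n)[z]$ with bounded holomorphic
coefficients. Hence $f$ is bounded and holomorphic, by
Lemma~\ref{lem:powers} with $q=2$. On the lines $\re z=1/\ell$ and
$\re z=1/2$ we have $|e^{(z-1/p)^2}|\le2e^{-t^2}$, so \eqref{eq:lines} and
H\"older's inequality give $|f|\le2K$ there. By the three-lines theorem,
\[
 |\Tr(H(1/p)Y^*)|=|f(1/p)|\le2K.
\]
Thus $H(1/p)=\sum_ka_k\otimes v_k(1/p)$ has norm at most $2K$. Using
\eqref{eq:close} and $\|a_k\|_p\le1$, we conclude that
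\[
 \Big\|\sum_{k=1}^Na_k\otimes x_{n_k}\Big\|_p\le2K+1
 \le(2K+1)\kappa_p\,\rho_p(a).\qedhere
\]
\end{proof}

\subsection{One-sided weights}

The following source of completely bounded maps is due to Junge, Nielsen
and Oikhberg \cite[Lemma~2.9]{JNO}.

\begin{lemma}\label{lem:weight}
If $g\in L_r(\M)$ and $W:L_2(\M)\to\ell_2$ is bounded, then
$x\mapsto W(xg)$ is completely bounded from $L_p(\M)$ to $C_p$, and
$x\mapsto W(gx)$ is completely bounded from $L_p(\M)$ to $R_p$.
\end{lemma}

\begin{proof}
Let the amplification of the first map send
$X\in L_p(\mathbb M_m\otimes\M)$ to $\sum_nc_n\otimes e_n$. On Hilbertian
tensor products $\mathrm{id}\otimes W$ has norm $\|W\|$. So for
$y\in\mathbb M_m$ with $\|y\|_r\le1$,
\[
 \tr\Big(yy^*\sum_nc_n^*c_n\Big)=\sum_n\|c_ny\|_2^2
 \le\|W\|^2\|X(y\otimes g)\|_2^2\le\|W\|^2\|g\|_r^2\|X\|_p^2.
\]
Since $r/2$ is conjugate to $p/2$, the supremum of the left side over $y$
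is $\rho_p^{\col}(c)^2$. For the second map use $(y\otimes g)X$.
\end{proof}

\begin{lemma}\label{lem:doubling}
There is $\gamma=\gamma(p)>0$ such that
$\|xy^*\|_{p/2}\le\big\|x|y|^{p/r}\big\|_2^\gamma$ for all $x,y$ in the
unit ball of $L_p(\M)$.
\end{lemma}

\begin{proof}
Put $\phi(s)\coloneqq\|x|y|^s\|_{p/(1+s)}$ for $0<s\le p-1$. By H\"older's
inequality, $\phi$ is nonincreasing, and
\[
 \phi(s)^2=\big\|x|y|^{2s}x^*\big\|_{p/(2+2s)}\le\phi(2s)
 \qquad(2s\le p-2).
\]
Let $j\ge0$ be the least integer with $2^j\ge p/r=(p-2)/2$. Then
\[
 \|xy^*\|_{p/2}^{2^j}\le\phi(1)^{2^j}\le\phi(2^j)\le\phi(p/r)
 =\big\|x|y|^{p/r}\big\|_2.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By the dichotomy of Raynaud and Xu, we may assume that \eqref{eq:RX} holds.
It suffices to find $E\in\{C_p,R_p,C_p\cap R_p\}$ and completely bounded
maps $T:E\to F$ and $\Phi:F\to E$ with $\Phi T=\mathrm{id}_E$. Then $T$ is
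a complete isomorphism onto its range, and $T\Phi$ is a completely bounded
projection onto that range. Consider the following two conditions.
\begin{enumerate}
\item[(C)] Some $g\in L_r(\M)$ satisfies $\|x\|_p\le\|xg\|_2$ for all
$x\in F$.
\item[(R)] Some $g'\in L_r(\M)$ satisfies $\|x\|_p\le\|g'x\|_2$ for all
$x\in F$.
\end{enumerate}

\textbf{Case 1:} Both (C) and (R) hold. We take $E=C_p\cap R_p$. By (C)
and H\"older's inequality, $x\mapsto\|xg\|_2$ is an equivalent Hilbert norm
on $F$. Choose a sequence $(x_n)$ in $F$ that is orthonormal for this norm.
It is weakly null and lies in the unit ball of $L_p(\M)$. By
Theorem~\ref{thm:selection}, after passing to a subsequence,
$Te_n\coloneqq x_n$ defines a completely bounded map $C_p\cap R_p\to F$.

Let $W:L_2(\M)\to\ell_2$ give the coefficients with respect to the
orthonormal sequence $(x_ng)$, and put $\Phi x\coloneqq W(xg)$. Then
$\Phi T=\mathrm{id}$. By (R), the map $g'x\mapsto\Phi x$ is well defined
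and bounded on the subspace $g'F$ of $L_2(\M)$, so it extends to a bounded
map $W':L_2(\M)\to\ell_2$. Thus $\Phi x=W(xg)=W'(g'x)$ for $x\in F$. By
Lemma~\ref{lem:weight}, $\Phi$ is completely bounded on $F$ into both $C_p$
and $R_p$.

\textbf{Case 2:} (C) fails. We take $E=R_p$. For every $g\in L_r(\M)$, the
infimum of $\|xg\|_2$ over the unit sphere of $F$ is now $0$. Given unit
vectors $x_1,\dots,x_{n-1}\in F$, apply this to
$g\coloneqq(hh^*+\sum_{j<n}|x_j|^{2p/r})^{1/2}$, for which
\[
 \|xg\|_2^2=\|xh\|_2^2+\sum_{j<n}\big\|x|x_j|^{p/r}\big\|_2^2.
\]
By Lemma~\ref{lem:doubling}, we obtain a unit vector $x_n\in F$ for which
$\|x_nh\|_2$ and all $\|x_nx_j^*\|_{p/2}=\|x_jx_n^*\|_{p/2}$, $j<n$, are as
small as we wish. By induction, there are unit vectors $x_n\in F$ with
\begin{equation}\label{eq:disjoint}
 \|x_nh\|_2\le\frac14\quad(n\in\mathbb N),\qquad
 \sum_{j\ne n}\|x_jx_n^*\|_{p/2}\le\delta\coloneqq\frac1{4\|h\|_r^2},
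\end{equation}
where the sum runs over all pairs of distinct indices.

For $a\in\mathbb M_m^N$, put $X\coloneqq\sum_na_n\otimes x_n$. Using
Lemma~\ref{lem:tensor} and $\|a_n\|_p\le\rho_p^{\row}(a)$, we get
\[
 \|X\|_p^2=\|XX^*\|_{p/2}
 \le\Big\|\sum_na_na_n^*\otimes x_nx_n^*\Big\|_{p/2}
 +\sum_{j\ne n}\|a_ja_n^*\|_{p/2}\|x_jx_n^*\|_{p/2}
 \le(1+\delta)\rho_p^{\row}(a)^2.
\]
So $Te_n\coloneqq x_n$ defines a completely bounded map $R_p\to F$.

By \eqref{eq:RX} and \eqref{eq:disjoint}, $\|hx_n\|_2\ge3/4$. Also
$|\Tr(hx_jx_n^*h^*)|\le\|h\|_r^2\|x_jx_n^*\|_{p/2}$. Expanding the square,
we find for $\xi\in\ell_2$ that
\[
 \|h\,T\xi\|_2^2\ge\Big(\frac9{16}-\delta\|h\|_r^2\Big)\|\xi\|_2^2
 =\frac5{16}\|\xi\|_2^2.
\]
Hence $\xi\mapsto h\,T\xi$ has a bounded left inverse
$W:L_2(\M)\to\ell_2$. The map $\Phi x\coloneqq W(hx)$ satisfies
$\Phi T=\mathrm{id}$, and it is completely bounded into $R_p$ by
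Lemma~\ref{lem:weight}.

\textbf{Case 3:} (R) fails. We take $E=C_p$. The construction of Case~2,
applied to $\{x^*:x\in F\}$ and $h^*$, gives unit vectors $x_n\in F$ with
$\|hx_n\|_2\le1/4$ and $\sum_{j\ne n}\|x_j^*x_n\|_{p/2}\le\delta$. The rest
of Case~2 applies with $X^*X$ in place of $XX^*$, columns in place of rows,
and $\Phi x\coloneqq W(xh)$.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:finite}}

\begin{proof}
Passing to a subspace, we may assume that $F$ is separable. Let $e$ be the
supremum of the left and right supports of a dense sequence in $F$. Then
$e$ is $\sigma$-finite, and $F$ lies in $eL_p(\M)e=L_p(e\M e)$
\cite[Fact~1.4]{RX}, which is the range of the completely contractive
projection $x\mapsto exe$. So we may assume that $\M$ is finite and
$\sigma$-finite. It then has a faithful normal tracial state, and we work
in the tracial $L_q$-spaces.

By the dichotomy of Raynaud and Xu, we may again assume \eqref{eq:RX}.
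Choose $h_0\in\M$ with $\|h-h_0\|_r\le1/4$. For $x\in F$ we get
$\|x\|_p\le2\|h_0\|_\infty\|x\|_2+\frac12\|x\|_p$. So (C) and (R) hold with
$g=g'=4\|h_0\|_\infty1$. In Case~1 we then have $W(xg)=W(gx)$ for every
$x\in L_p(\M)$. By Lemma~\ref{lem:weight}, $\Phi$ is completely bounded
from all of $L_p(\M)$ into $C_p\cap R_p$, and $T\Phi$ is the desired
projection.
\end{proof}

\end{document}
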